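\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,fullpage,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\id{\mathbbm{1}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\vol{\operatorname{vol}}
\newcommand\conv{\operatorname{conv}}
\newcommand\spec{\operatorname{spec}}
\newcommand\sgn{\operatorname{sgn}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title{Ultraflat Littlewood Polynomials in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every convex body $K \subseteq \R^d$, the set $\Lambda$ of lattice points in $nK$ can be given signs so that
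\[
 \Big| \sum_{k \in \Lambda} \pm z^k \Big| = \big( 1 + o(1) \big) \sqrt{|\Lambda|}
\]
uniformly on the torus $|z_1| = \dots = |z_d| = 1$ as $n \to \infty$. In particular, there are ultraflat homogeneous polynomials with all coefficients $\pm1$ in any fixed number of variables. The upper bound can be achieved for every Jordan measurable shape, but the two-sided estimate is impossible for an annulus.
\end{abstract}

\maketitle

\section{Introduction}

Write $\T = \R/\Z$ and $e(x) = \exp(2\pi i x)$. A \emph{Littlewood polynomial} on a finite set $\Lambda \subseteq \Z^d$ is a function of the form
\[
 P(t) = \sum_{k \in \Lambda} \eps_k \, e(k \cdot t), \qquad t \in \T^d,
\]
with every $\eps_k \in \{-1,1\}$. Its $L^2$ norm is $\sqrt{|\Lambda|}$, and the flatness problem asks how close to this value $|P|$ can stay. Given $\Omega \subseteq \R^d$, put $\Lambda_n(\Omega) := n\Omega \cap \Z^d$. Our main result solves the problem asymptotically for every convex body, that is, every compact convex set with non-empty interior.

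\begin{theorem}\label{thm:main}
Let $K \subseteq \R^d$ be a convex body and let $\eps > 0$. For every sufficiently large $n$ there is a Littlewood polynomial $P$ on $\Lambda = \Lambda_n(K)$ such that
\begin{equation}\label{eq:ultraflat}
 (1 - \eps) \sqrt{|\Lambda|} \le |P(t)| \le (1 + \eps) \sqrt{|\Lambda|}
\end{equation}
for all $t \in \T^d$.
\end{theorem}

Families of polynomials that satisfy~\eqref{eq:ultraflat} with $\eps \to 0$ are called \emph{ultraflat}. Taking $K$ to be the standard simplex, we find that the monomials of degree $n$ in $d+1$ variables can be signed so that their sum has modulus $(1+o(1))\binom{n+d}{d}^{1/2}$ on the whole torus. Most of our work goes into the lower bound. When $d \ge 2$, a typical complex function on $\T^d$ vanishes on a set of codimension two, which no small perturbation can remove.

In one variable the problem goes back to Erd\H{o}s~\cite{E57} and Littlewood~\cite{L66}. Shapiro and Rudin (see~\cite{R59}) obtained the upper bound up to a constant factor, and Spencer~\cite{S85} gave a second proof using discrepancy theory. Kahane~\cite{Ka80} constructed ultraflat polynomials with complex coefficients of modulus one, and Bombieri and Bourgain~\cite{BB} sharpened his estimates. For real signs, both bounds were proved up to constant factors by Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST}, who repaired a polynomial on the few arcs where it is small, and used discrepancy to round the repair to signs. Very recently, OpenAI~\cite{O1,O2} proved that ultraflat Littlewood polynomials exist, which is the case $d = 1$ of Theorem~\ref{thm:main}.

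In several variables, products of one-variable polynomials deal with boxes, and boxes are also the setting of the work on Golay arrays and on merit factors of arrays (see, for example,~\cite{FJP,Sch}). For other shapes, Spencer's theorem gives an upper bound of order $\sqrt{|\Lambda|}$. We are not aware of an earlier lower bound of this order, even for a triangle or a disc. Our next result shows that the sharp upper bound does not depend on the shape at all.

\begin{theorem}\label{thm:upper}
Let $\Omega \subseteq \R^d$ be bounded and Jordan measurable, with positive volume. Then
\[
 \min_P \|P\|_\infty = \big( 1 + o(1) \big) \sqrt{|\Lambda_n(\Omega)|}
\]
as $n \to \infty$, where $P$ ranges over the Littlewood polynomials on $\Lambda_n(\Omega)$.
\end{theorem}

It follows that the Sidon constant of $\Lambda_n(\Omega)$ is asymptotic to the trivial upper bound $\sqrt{|\Lambda_n(\Omega)|}$, and that binary arrays of any such shape can have unbounded merit factor. The lower bound, in contrast, does depend on the shape.

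\begin{theorem}\label{thm:obstruction}
Let $\Omega$ be as in Theorem~\ref{thm:upper}, and suppose that its centroid does not lie in its closure. Then there is an $\eps > 0$ such that, for all large $n$, no polynomial on $\Lambda = \Lambda_n(\Omega)$ with complex coefficients of modulus one satisfies~\eqref{eq:ultraflat}.
\end{theorem}

Thus a disc supports ultraflat Littlewood polynomials, and an annulus does not.

The proof of Theorem~\ref{thm:main} is outlined in the next section. We fill $K$ with small cubes, each carrying a product of one-variable ultraflat polynomials, and join the cubes one at a time without letting the modulus drop. The main new step is this joining operation (Theorem~\ref{thm:join}). It uses a one-variable `switch' (Theorem~\ref{thm:switch}), which we obtain by adapting the construction in~\cite{O2}.

\section{Outline of the proof}\label{sec:outline}

We write $\widehat G(k)$ for the Fourier coefficients of $G \colon \T^d \to \C$, and $\spec G$ for the set on which they are non-zero. The coefficients are real exactly when $G(-t) = \overline{G(t)}$ for all $t$. We denote the closed $\eps$-neighbourhood of $X \subseteq \R^d$ by $X^\eps$. Implicit constants depend only on $d$ unless we say otherwise.

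\subsection{Strategy}

It is enough to find a polynomial of nearly constant modulus whose coefficients lie in $[-1,1]$ and are close to $\pm 1$ on average, since discrepancy theory will then round it to signs. Suppose that we have such polynomials $G_1$ and $G_2$ for two disjoint regions of $K$, and want one for their union. The sum $G_1 + G_2$ is of no use, since the two terms interfere. Instead we cut the torus into parallel strips, and use a copy of $G_1$ on some strips and a copy of $G_2$ on the others. This raises three difficulties.

First, restricting a polynomial to a union of strips changes its coefficients. We therefore dilate each $G_i$ by a large factor $M$, and multiply it by a factor with about $M^d$ coefficients, all of roughly equal size, which is concentrated on the strips assigned to $G_i$.

Second, we must pass from $G_1$ to $G_2$ between neighbouring strips. We do so by interpolating their logarithms, which is possible only if they have the same winding numbers in the directions along the strips. This dictates the direction of the strips. (Laminates in the calculus of variations are built in the same way; see~\cite{M99}.)

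Third, the interpolation must not create large coefficients, or frequencies outside $nK$. The coefficients will be small because the transition is fast. For the frequencies, we show that a polynomial of nearly constant modulus looks locally like a single exponential. Interpolating logarithms takes convex combinations of these local frequencies, and this is where we use the convexity of $K$.

\subsection{Models}

The following definition records the properties that we carry through the induction.

\begin{definition}\label{def:model}
Let $X \subseteq \R^d$ be compact, with positive volume. An \emph{$\eps$-model of $X$ at scale $N$}, where $N \ge 1/\eps$ is an integer, is a trigonometric polynomial $G$ on $\T^d$ with real coefficients such that
\begin{itemize}
 \item[$(a)$] $\big| |G(t)| - 1 \big| \le \eps$ for all $t \in \T^d$;
 \item[$(b)$] $\spec G \subseteq N \cdot (\conv X)^\eps$;
 \item[$(c)$] $\sqrt{N^d \vol X} \, |\widehat G(k)| \le \id[k/N \in X^\eps] + \eps$ for all $k \in \Z^d$.
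\end{itemize}
We say that $X$ is \emph{realisable} if it has an $\eps$-model for every $\eps > 0$.
\end{definition}

By~\cite[Theorem~1.1]{O2}, there are Littlewood polynomials $U_M$ on $\{0,\dots,M-1\}$ such that $|U_M|/\sqrt{M} \to 1$ uniformly on $\T$ as $M \to \infty$. Fix such a sequence, and set
\[
 V_M(t) := M^{-d/2} \, U_M(t_1) \cdots U_M(t_d).
\]
By a \emph{rational cube} we mean a set $x + [0,r]^d$ with $x$ and $r > 0$ rational.

\begin{lemma}\label{lem:refine}
Every rational cube is realisable. Moreover, if $0 < \eps < 1$ and $G$ is an $\eps$-model of $X$ at scale $N$, then for all sufficiently large $M$ the polynomial $G(Mt) V_M(t)$ is a $(d+2)\eps$-model of $X$ at scale $MN$.
\end{lemma}

\begin{proof}
For the cube $x + [0,r]^d$, take $e(Nx \cdot t) V_{Nr}(t)$, where $N$ is a large multiple of the denominators of $x$ and $r$. For the second claim, write $k = Mq + p$ with $p \in \{0,\dots,M-1\}^d$. The coefficient of $G(Mt)V_M(t)$ at $k$ is $\pm M^{-d/2} \widehat G(q)$, and $k/(MN)$ is within $\sqrt{d}/N \le d\eps$ of $q/N$. This gives $(b)$ and $(c)$, and $(a)$ holds once $\big| |V_M| - 1 \big| \le \eps$.
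\end{proof}

We call this operation \emph{refining} $G$ by the factor $M$. The main step in the proof is the following theorem.

\begin{theorem}\label{thm:join}
The union of two disjoint realisable sets is realisable.
\end{theorem}

\subsection{The switch}

The strips and the factors concentrated on them come from the next theorem. The function $\sigma$ records which of the two models is in use, and the factor $Z$ will make up the difference between their winding numbers.

\begin{theorem}\label{thm:switch}
Let $\alpha_1,\alpha_2 > 0$ with $\alpha_1 + \alpha_2 = 1$, let $D \in \Z$, and let $\delta > 0$. There is an even, continuous, piecewise linear function $\sigma \colon \T \to [0,1]$ with the following property. Set
\[
 E_1 := \{\sigma = 0\}, \qquad E_2 := \{\sigma = 1\} \qquad \text{and} \qquad E_0 := \{0 < \sigma < 1\}.
\]
For infinitely many $M \in \N$ there is a Lipschitz function $W \colon \T \to \C$ such that
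\begin{itemize}
 \item[$(i)$] $W(-s) = \overline{W(s)}$, $\big| |W| - 1 \big| \le \delta$, and $|W'| \le 20M$ almost everywhere;
 \item[$(ii)$] the function $Z(s) := e\big( MD \int_0^s \sigma \big)$ has period $1$, equals $1$ on $E_1$, and equals $e(MDs)$ on $E_2$;
 \item[$(iii)$] for $i \in \{1,2\}$ and all $\ell \in \Z$,
 \[
  \sqrt{M} \, \bigg| \int_{E_i} W(s) e(-\ell s) \, ds \bigg| \le \sqrt{\alpha_i} \cdot \id[0 \le \ell < M] + \delta;
 \]
 \item[$(iv)$] for all $f \in C^1[0,1]$ and $\ell \in \Z$,
 \[
  \sqrt{M} \, \bigg| \int_{E_0} W(s) Z(s) f\big( \sigma(s) \big) e(-\ell s) \, ds \bigg| \le \delta \|f\|_{C^1},
 \]
 where $\|f\|_{C^1} := \|f\|_\infty + \|f'\|_\infty$.
\end{itemize}
\end{theorem}

In Section~\ref{sec:local} we study local frequencies and deduce Theorem~\ref{thm:obstruction}. We prove Theorem~\ref{thm:switch} in Section~\ref{sec:switch}, and Theorem~\ref{thm:join} in Section~\ref{sec:join}. In Section~\ref{sec:round} we round the models to signs, and so obtain Theorems~\ref{thm:main} and~\ref{thm:upper}.

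\section{Local frequencies}\label{sec:local}

For a Lipschitz function $G \colon \T^d \to \C \setminus \{0\}$, define its \emph{local frequency} (almost everywhere) by
\[
 \omega_G := \frac{\nabla G}{2\pi i \, G}.
\]
If $G$ is smooth, then we may write
\begin{equation}\label{eq:log}
 G(t) = e(c \cdot t) \exp\big( h(t) \big), \qquad \text{so that} \qquad \omega_G = c + \frac{\nabla h}{2\pi i},
\end{equation}
where $h \colon \T^d \to \C$ is smooth. The vector $c \in \Z^d$ is unique, and we call it the \emph{winding vector} of $G$.

Our first lemma says that the local frequency of a nearly unimodular polynomial varies slowly, and stays close to the spectrum. The phase of an ultraflat polynomial in one variable was studied in detail by Erd\'elyi~\cite{Er01}. Here a compactness argument is sufficient.

\begin{lemma}\label{lem:local}
Let $Y \subseteq \R^d$ be compact and let $\gamma > 0$. There is an $\eta > 0$ with the following property. If $N > 0$, and $G$ is a trigonometric polynomial with $\spec G \subseteq N \cdot Y^\eta$ and $\big| |G| - 1 \big| \le \eta$, then for every $t \in \T^d$ there is an $x \in Y$ such that
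\[
 \big| N^{-1} \omega_G(t + u/N) - x \big| \le \gamma \qquad \text{for all } |u| \le 1/\gamma.
\]
\end{lemma}

\begin{proof}
Suppose that $(N_j,G_j,t_j)$ is a counterexample for $\eta = 2^{-j}$, and set $g_j(u) := G_j(t_j + u/N_j)$. Choose $R$ so that $Y^1$ lies in the ball of radius $R$ about the origin. Since $|g_j| \le 2$ on $\R^d$, the Phragm\'en--Lindel\"of principle gives $|g_j(u + iv)| \le 2\exp(2\pi R|v|)$ for $u,v \in \R^d$. By Montel's theorem, some subsequence converges locally uniformly on $\C^d$ to an entire function $g$ of exponential type, and $|g| = 1$ on $\R^d$.

The identity $g(z) \overline{g(\bar z)} = 1$ extends from $\R^d$ to $\C^d$, so $g$ has no zeros. Its logarithm is then entire, with real part bounded above by $O_R(1 + |z|)$, and is therefore affine. Hence $g(u) = g(0) e(x \cdot u)$ for some $x \in \R^d$. The subsequence also converges in the sense of tempered distributions, so the Fourier transform of $g$ is supported in $Y$, that is, $x \in Y$. Finally, $\nabla g_j / (2\pi i g_j) \to x$ locally uniformly along the subsequence, which is a contradiction.
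\end{proof}

The second lemma shows that a smooth Fourier multiplier acts on such a function by its value at the local frequency.

\begin{lemma}\label{lem:multiplier}
Let $\varphi \in C_c^\infty(\R^d)$ and $\eps > 0$. There is a $\gamma > 0$ with the following property. Let $G \colon \T^d \to \C$ be Lipschitz, with $1/2 \le |G| \le 2$, and let $N > 0$, $t \in \T^d$ and $x \in \R^d$. If $| N^{-1} \omega_G(t + u/N) - x | \le \gamma$ for almost all $|u| \le 1/\gamma$, then
\[
 \bigg| \sum_{k \in \Z^d} \varphi(k/N) \widehat G(k) e(k \cdot t) - \varphi(x) G(t) \bigg| \le \eps.
\]
\end{lemma}

\begin{proof}
Set $g(u) := G(t + u/N) e(-x \cdot u)$ and $\widehat\varphi(u) := \int \varphi(y) e(-y \cdot u) \, dy$. By Fourier inversion, the expression to be bounded is
\[
 \bigg| \int_{\R^d} \widehat\varphi(u) e(x \cdot u) \big( g(u) - g(0) \big) \, du \bigg|.
\]
We have $|\nabla g| \le 4\pi\gamma$ almost everywhere on the ball $|u| \le 1/\gamma$, and $|g| \le 2$ everywhere, so $|g(u) - g(0)| \le 4\pi\gamma|u|$ for every $u \in \R^d$. It suffices to choose $\gamma$ with $4\pi\gamma \int |u| |\widehat\varphi(u)| \, du \le \eps$.
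\end{proof}

Lemma~\ref{lem:local} already explains why some shapes fail.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $Y$ be the closure of $\Omega$, let $x_0$ be its centroid, and let $3\gamma > 0$ be the distance from $x_0$ to $Y$. Suppose that $P$ has coefficients of modulus one and satisfies~\eqref{eq:ultraflat}, with $\eps$ small enough that Lemma~\ref{lem:local} applies to $G := P/\sqrt{|\Lambda|}$ with $N = n$. Write $G$ as in~\eqref{eq:log}. At a point where $\Im h$ attains its maximum we have $\Re \omega_G = c$, so $c/n$ is within $\gamma$ of $Y$.

On the other hand, $\int \omega_G = c$, while Parseval's identity gives
\[
 \int_{\T^d} |G|^2 \omega_G = \frac{1}{|\Lambda|} \sum_{k \in \Lambda} k = n \big( x_0 + o(1) \big).
\]
Since $|\omega_G| = O_\Omega(n)$ by Lemma~\ref{lem:local}, it follows that $|c/n - x_0| \le O_\Omega(\eps) + o(1)$. This is less than $\gamma$ if $\eps$ is small and $n$ is large, contradicting the choice of $\gamma$.
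\end{proof}

\section{Constructing the switch}\label{sec:switch}

In this section we prove Theorem~\ref{thm:switch}. The waves below, and the method of filling the gaps between them, are those of~\cite[Section~5]{O2}. The changes are that the waves fall into two classes, each covering the whole frequency range, and that we insert the ramps of $\sigma$ into the gaps. We need two results of OpenAI. The first is the main proposition of~\cite[Section~4]{O2}.

\begin{lemma}\label{lem:balanced}
For every $0 < \delta < 1/100$ there are an integer $m \ge 2$, a vector $v \in \R^m$, and a real trigonometric polynomial $F$ on $\T^m$ with the following properties. The set $\cA := \spec F \subseteq \Z^m \setminus \{0\}$ consists of at least two pairs $\{a,-a\}$, no two of which are parallel. The weights $w_a := |a \cdot v|$ are positive, and
\[
 \|F\|_\infty \le 1 + \delta, \qquad 1 - C\delta \le \sum_{a \in \cA} w_a < 1, \qquad 1 \le \frac{|\widehat F(a)|}{\sqrt{w_a}} \le 1 + C\delta \quad (a \in \cA),
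\]
where $C$ is an absolute constant.
\end{lemma}

The second is~\cite[Lemma~3.1]{O1}, and is restated in~\cite[Section~5]{O2}.

\begin{lemma}\label{lem:packing}
Let $a_1,\dots,a_r \in \Z^m \setminus \{0\}$ be pairwise non-parallel, where $r \ge 2$, and let $w_1,\dots,w_r > 0$ satisfy $2\sum_i w_i < 1$. There are $H \in \N$ and $\theta_1,\dots,\theta_H \in \T^m$ such that the $2rH$ closed arcs of $\T$ with centres $\pm a_i \cdot \theta_h$ and lengths $w_i/H$ are pairwise disjoint.
\end{lemma}

We will also use van der Corput's estimates and the method of stationary phase, in the following standard form (see, e.g.,~\cite[Section~2]{O2}).

\begin{lemma}\label{lem:osc}
Let $\psi$ be real and smooth near a compact interval $I$, let $f \in C^1(I)$, and set
\[
 S(x) := \int_I f(s) e\big( M(\psi(s) - xs) \big) \, ds \qquad \text{and} \qquad B := \|f\|_\infty + \int_I |f'|.
\]
\begin{itemize}
 \item[$(a)$] If $|\psi''| \ge \beta > 0$ on $I$, then $S(x) = O(B/\sqrt{M\beta})$ for all $x \in \R$.
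 \item[$(b)$] If $\psi'$ is monotone and $|\psi' - x| \ge \beta > 0$ on $I$, then $S(x) = O(B/(M\beta))$.
 \item[$(c)$] If $\psi''$ has no zero in $I$, and $f$ is smooth and supported in the interior of $I$, then
 \[
  \sqrt{M} S(x) = \frac{f(s_x)}{\sqrt{|\psi''(s_x)|}} \, e\bigg( M\big( \psi(s_x) - x s_x \big) + \frac{\sgn \psi''}{8} \bigg) + o(1)
 \]
 as $M \to \infty$, uniformly in $x \in [0,1]$. Here $s_x \in I$ solves $\psi'(s_x) = x$, and the main term is zero if there is no such point.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
We may assume that $\delta$ is small, and it suffices to prove the theorem with $O(\sqrt\delta)$ in place of $\delta$ in the conclusions. Every choice below is independent of $M$, apart from the function $W$ itself and the factors $m_j$. Terms written $o(1)$ tend to zero as $M \to \infty$, uniformly in $\ell$.

\medskip
\noindent\textbf{The arcs.}
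Take $F$ and $v$ from Lemma~\ref{lem:balanced}, and set $\lambda_a := a \cdot v$. Apply Lemma~\ref{lem:packing} to one vector from each pair in $\cA$. For $a \in \cA$ and $1 \le h \le H$, let $R_{a,h}$ be the open arc with centre $-a \cdot \theta_h$ and length $w_a/H$. These arcs are pairwise disjoint. We may assume that $H$ is as large as we like: replacing each $\theta_h$ by the $L$ points
\[
 \theta_h + \frac{2j - L - 1}{2LH} \, v \qquad (1 \le j \le L)
\]
cuts each arc into $L$ equal parts, and replaces $H$ by $LH$. Since $R_{-a,h} = -R_{a,h}$, no arc contains $0$ or $1/2$. We therefore regard the arcs as intervals in $(-1/2,1/2)$, with centres $t_{a,h} = -t_{-a,h}$.

Split the indices $h$ into two non-empty classes, of sizes $H_1$ and $H_2$, with $H_i/H \le \alpha_i + \delta$. For $h$ in class $i$, set $\rho_h := H_i/H$, and choose a closed interval $J_h \subseteq (0,1)$ of length $(1-\delta)/H_i$, in such a way that the intervals in each class are disjoint. Choose $0 < \kappa < 1$ with
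\begin{equation}\label{eq:kappa}
 \kappa H \sum_{a \in \cA} |\widehat F(a)| \le \delta.
\end{equation}
Let $\chi_h \colon \R \to [\kappa,1]$ be a smooth function that equals $\kappa$ near the ends of $J_h$ and satisfies $\int_{J_h} \chi_h^2 \ge (1 - 2\delta)/H_i$. Let $Q_h$ solve $Q_h'' = \rho_h \chi_h^2$, with $Q_h'$ taking opposite values at the ends of $J_h$. Then $|Q_h'| < 1/(2H)$ on $J_h$, so the map
\[
 x \mapsto t_{a,h} - \lambda_a Q_h'(x)
\]
is a diffeomorphism from $J_h$ onto a closed interval $I_{a,h} \subseteq R_{a,h}$ of length at least $(1 - 2\delta) w_a/H$. These \emph{main intervals} therefore have total length $1 - O(\delta)$.

\medskip
\noindent\textbf{The waves.}
For $s \in I_{a,h}$, let $\nu(s) \in J_h$ be the preimage of $s$ under this map, and set
\[
 \psi(s) := (s - t_{a,h}) \nu(s) + \lambda_a Q_h\big( \nu(s) \big) \qquad \text{and} \qquad
 W(s) := \frac{\widehat F(a)}{\sqrt{w_a}} \, e\bigg( M\psi(s) + \frac{\sgn \lambda_a}{8} \bigg).
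\]
Set $\sigma := i - 1$ on $I_{a,h}$, where $i$ is the class of $h$. On the main intervals we have $W(-s) = \overline{W(s)}$ and $1 \le |W| \le 1 + C\delta$, and also
\[
 \psi' = \nu \qquad \text{and} \qquad \psi'' = - \frac{1}{\lambda_a \rho_h \chi_h(\nu)^2}.
\]

We claim that if $0 \le \ell < M$, then
\begin{equation}\label{eq:mainbound}
 \sqrt{M} \, \bigg| \sum_{h \text{ in class } i} \, \sum_{a \in \cA} \int_{I_{a,h}} W(s) e(-\ell s) \, ds \bigg| \le \sqrt{\alpha_i} + O(\sqrt\delta) + o(1).
\end{equation}
To see this, choose a smooth $g_h \colon \R \to [0,1]$, supported in the interior of $J_h$, such that $1 - g_h$ vanishes on $J_h$ outside two end intervals on which $\chi_h = \kappa$, and is monotone on each of them. Split each integral using $1 = g_h(\nu) + (1 - g_h(\nu))$. By Lemma~\ref{lem:osc}$(a)$, the second part contributes $O(\kappa |\widehat F(a)|)$ to the left-hand side of~\eqref{eq:mainbound}, and by~\eqref{eq:kappa} these terms sum to $O(\delta)$.

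For the first part we use Lemma~\ref{lem:osc}$(c)$ with $x = \ell/M$. If $x \in J_h$, then
\[
 \psi(s_x) - x s_x = -x t_{a,h} + \lambda_a Q_h(x),
\]
and $e(-\ell t_{a,h}) = e(\ell a \cdot \theta_h)$ since $\ell$ is an integer. The main term is therefore
\[
 \sqrt{\rho_h} \, g_h(x) \chi_h(x) \, \widehat F(a) \, e\big( a \cdot (\ell\theta_h + M Q_h(x) v) \big).
\]
Summing over $a$ gives $\sqrt{\rho_h} \, g_h(x) \chi_h(x) F(\ell\theta_h + M Q_h(x) v)$, which has modulus at most $(1+\delta)\sqrt{\alpha_i + \delta}$. Since $x$ lies in at most one interval $J_h$ of class $i$, this proves~\eqref{eq:mainbound}.

\medskip
\noindent\textbf{The gaps.}
Let $[u_j,u_j']$ be the closures of the gaps left in $[0,1/2]$ by the main intervals. Let $l_j > 0$ be their lengths, and note that $l := \sum_j l_j = O(\delta)$. Set $\nu := 1/2$, $W := 1$ and $\sigma := 0$ at the points $0$ and $1/2$, so that these three functions are now defined at both ends of every gap. Choose disjoint closed intervals $[p_j,p_j'] \subseteq (1/4,3/4)$ of lengths $l_j/(4l)$, with $p_j \ne \nu(u_j)$ and $p_j' \ne \nu(u_j')$. Choose $\beta > 0$ so that all the differences $|p_j - \nu(u_j)|$ and $|p_j' - \nu(u_j')|$ lie in $[\beta,1-\beta]$.

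Cut each gap into three pieces. The first and last are \emph{short}, meaning of length at most $\tau$, where $\tau > 0$ will be chosen below, and the first has a rational midpoint. Let $\nu$ be linear on each piece, with successive values $\nu(u_j)$, $p_j$, $p_j'$ and $\nu(u_j')$. Let $\sigma$ go linearly from $\sigma(u_j)$ to $\sigma(u_j')$ on the first piece, and be constant on the other two. Finally, let $\psi_j$ be a primitive of $\nu$ on the gap, and set
\[
 W(s) := m_j(s) \, e\big( M\psi_j(s) \big),
\]
where $\log m_j$ is affine and is chosen so that $W$ takes the prescribed values at $u_j$ and $u_j'$. We can do this with $\Im \log m_j$ changing by at most $\pi$ across the gap. Then $1 \le |m_j| \le 1 + C\delta$ and $|m_j'| = O(1/l_j)$, uniformly in $M$.

Extend $\nu$ and $\sigma$ to be even, and $W$ so that $W(-s) = \overline{W(s)}$. Since $0 < \nu < 1$, property~$(i)$ holds for large $M$. Outside $E_0$, the integral $\int_0^s \sigma$ equals the integral of a $\{0,1\}$-valued step function whose jumps are at the midpoints of the ramps, and these are rational. It follows that $\int_0^s \sigma$ is rational and locally constant on $E_1$, and that the same is true of $\int_0^s \sigma - s$ on $E_2$. Also $\int_0^1 \sigma = 2\int_0^{1/2} \sigma$ is rational. Hence~$(ii)$ holds whenever $M$ is a multiple of a suitable integer.

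It remains to bound the integrals over the pieces of the gaps. On a short piece contained in $E_1$ or $E_2$ we have $|\psi_j''| \ge \beta/\tau$. On a piece that carries a ramp, $\sigma$ changes by $\pm 1$, so $\nu + D\sigma$ changes by at least $\beta$ in absolute value, because $D$ is an integer. Thus the phase $\psi_j + D\int \sigma$ of $WZ$ also has second derivative at least $\beta/\tau$ in absolute value. By Lemma~\ref{lem:osc}$(a)$, each short piece contributes $O(\sqrt{\tau/\beta})$ to the left-hand side of~$(iii)$, or $O(\sqrt{\tau/\beta}) \|f\|_{C^1}$ to that of~$(iv)$. Neither $\beta$ nor the number of gaps depends on $\tau$, so we may choose $\tau$ to make the totals at most $\delta$ and $\delta\|f\|_{C^1}$, respectively. This proves~$(iv)$.

On a middle piece we have $|\psi_j''| \ge 1/(4l)$, so it contributes $O(\sqrt{l}) = O(\sqrt\delta)$ to the left-hand side of~$(iii)$. Moreover, the intervals $[p_j,p_j']$ are separated. So for each $\ell$, all the middle pieces other than one piece and its reflection contribute $o(1)$, by Lemma~\ref{lem:osc}$(b)$. Together with~\eqref{eq:mainbound}, this proves~$(iii)$ for $0 \le \ell < M$.

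Finally, $\nu$ is monotone on each main interval and on each piece of a gap, and takes its values in a compact subset of $(0,1)$. For $\ell < 0$ and for $\ell \ge M$, the left-hand side of~$(iii)$ is therefore $o(1)$, again by Lemma~\ref{lem:osc}$(b)$.
\end{proof}

\section{Joining two models}\label{sec:join}

We now prove Theorem~\ref{thm:join}. The first step is to choose a basis of $\Z^d$ in which the winding vectors of the two models differ in only one coordinate.

\begin{lemma}\label{lem:align}
Let $X_1$ and $X_2$ be realisable and let $0 < \eta < 1$. There are $\eta$-models $G_1$ of $X_1$ and $G_2$ of $X_2$ at a common scale $N$, a basis $\xi_1,\dots,\xi_d$ of $\Z^d$, and an integer $D$, such that the winding vectors $c_1$ and $c_2$ of the two models satisfy
\begin{equation}\label{eq:align}
 c_2 - c_1 = D\xi_1, \qquad \text{and moreover} \qquad \sum_{i=1}^d |\xi_i| \le \eta N.
\end{equation}
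\end{lemma}

\begin{proof}
Start with $\eta/(d+2)^2$-models, and refine them to a common scale using Lemma~\ref{lem:refine}. The difference of their winding vectors is a multiple of a primitive vector $\xi_1$, which we extend to a basis of $\Z^d$. Now refine both models by the same large factor $L$. This multiplies each winding vector by $L$ and adds to it the winding vector of $V_L$, so their difference remains a multiple of $\xi_1$. The inequality in~\eqref{eq:align} holds once $L$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Let $X_1$ and $X_2$ be disjoint and realisable, set $X := X_1 \cup X_2$ and $\alpha_i := \vol X_i / \vol X$, and let $0 < \eps < 1$. We will construct an $\eps$-model of $X$, choosing the parameters in the order $\varphi$, $\gamma$, $\eta$, $N$, $\delta$, $M$.

Let $\varphi \colon \R^d \to [0,1]$ be smooth, equal to $1$ on $\conv X$, and supported in $(\conv X)^\eps$. Let $\gamma$ be given by Lemma~\ref{lem:multiplier} for $\varphi$ and $\eps/2$. Choose $0 < \eta \le \min\{\eps,\gamma\}/20$ so small that $X_1^\eta$ and $X_2^\eta$ are disjoint, and that Lemma~\ref{lem:local} holds, with $\gamma/2$ in place of $\gamma$, for both $Y = \conv X_1$ and $Y = \conv X_2$.

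Apply Lemma~\ref{lem:align}. Each $G_i(0)$ is real and non-zero, and by changing signs we may assume that it is positive. We can then write $G_i(t) = e(c_i \cdot t) \exp(h_i(t))$, with $h_i(-t) = \overline{h_i(t)}$. For $0 \le y \le 1$, define
\[
 \Gamma_y(t) := e(c_1 \cdot t) \exp\big( (1-y) h_1(t) + y h_2(t) \big) = \sum_{q \in \Z^d} f_q(y) e(q \cdot t).
\]
Note that $\Gamma_0 = G_1$, that $\Gamma_1(t) = e(-D\xi_1 \cdot t) G_2(t)$, and that $\big| |\Gamma_y| - 1 \big| \le \eta$. Since $\Gamma$ is smooth on $[0,1] \times \T^d$, the sum
\[
 A := \sum_{q \in \Z^d} \Big( |\widehat G_1(q)| + |\widehat G_2(q)| + \|f_q\|_{C^1} \Big)
\]
is finite. Choose $0 < \delta \le \eta$ with
\begin{equation}\label{eq:delta}
 \delta A \sqrt{N^d \vol X} \le \eta.
\end{equation}
Apply Theorem~\ref{thm:switch} with these $\alpha_1$, $\alpha_2$, $D$ and $\delta$, and with $M$ large. Writing $s_i := \xi_i \cdot t$, set
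\[
 \Phi(t) := W(s_1) \, Z(s_1) \, \Gamma_{\sigma(s_1)}(Mt) \prod_{i=2}^d \frac{U_M(s_i)}{\sqrt{M}}.
\]
This is a Lipschitz function on $\T^d$ with $\Phi(-t) = \overline{\Phi(t)}$, and $\big| |\Phi| - 1 \big| \le 4\eta$ if $M$ is large. Our model will be a smooth truncation of $\Phi$, at scale $MN$.

\medskip
\noindent\textbf{Claim 1:} For every $t \in \T^d$ there is an $x \in \conv X$ such that
\[
 \bigg| \frac{1}{MN} \, \omega_\Phi\Big( t + \frac{u}{MN} \Big) - x \bigg| \le \gamma \qquad \text{for almost all } |u| \le 1/\gamma.
\]

\begin{proof}[Proof of Claim~1]
Local frequencies add when functions are multiplied. Since $|W'| \le 20M$, and $|U_M'| \le 2\pi M \|U_M\|_\infty$ by Bernstein's inequality, the factors $W$ and $U_M$ contribute at most $7M\sum_i |\xi_i| \le 7\eta MN$ to $|\omega_\Phi|$. By~\eqref{eq:align}, the factor $Z$ contributes $M\sigma(s_1)(c_2 - c_1)$. Adding the contribution of $\Gamma$, we find that the local frequency of $Z(s_1)\Gamma_{\sigma(s_1)}(Mt)$ is
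\[
 M\Big( \big( 1 - \sigma(s_1) \big) \omega_{G_1}(Mt) + \sigma(s_1) \, \omega_{G_2}(Mt) \Big) + \frac{\sigma'(s_1)}{2\pi i} (h_2 - h_1)(Mt) \, \xi_1.
\]
The last term is bounded independently of $M$.

Let $x_i \in \conv X_i$ be given by Lemma~\ref{lem:local} for $G_i$ at the point $Mt$, and set
\[
 x := \big( 1 - \sigma(s_1) \big) x_1 + \sigma(s_1) x_2 \in \conv X.
\]
When $t$ moves by $u/(MN)$, with $|u| \le 1/\gamma$, the point $Mt$ moves by $u/N$, and $\sigma(s_1)$ changes by $o(1)$ as $M \to \infty$. The quantity in the claim is therefore at most $\gamma/2 + 7\eta + o(1)$, uniformly in $t$, and this is less than $\gamma$ for large $M$.
\end{proof}

\noindent\textbf{Claim 2:} For every $k \in \Z^d$ we have
\[
 \sqrt{(MN)^d \vol X} \, |\widehat\Phi(k)| \le \id\big[ k/(MN) \in X^{2\eta} \big] + 3\eta.
\]

\begin{proof}[Proof of Claim~2]
The map $t \mapsto (s_1,\dots,s_d)$ is an automorphism of $\T^d$. Write $k = \sum_i k_i \xi_i$ and $q = \sum_i q_i \xi_i$. Expanding $\Gamma$, we obtain
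\[
 \widehat\Phi(k) = \sum_{q \in \Z^d} \, \prod_{i=2}^d \frac{\widehat U_M(k_i - Mq_i)}{\sqrt{M}} \int_\T W(s) Z(s) f_q\big( \sigma(s) \big) e\big( -(k_1 - Mq_1)s \big) \, ds.
\]
Set $q^* := \sum_i \lfloor k_i/M \rfloor \xi_i$. The product vanishes unless $q - q^*$ is a multiple of $\xi_1$, in which case it has modulus $M^{-(d-1)/2}$.

Split the integral between $E_1$, $E_2$ and $E_0$. On $E_1$ we have $Z(s) f_q(0) = \widehat G_1(q)$, and on $E_2$ we have $Z(s) f_q(1) = e(MDs) \widehat G_2(q + D\xi_1)$. After replacing $q$ by $q - D\xi_1$ in the second case, the terms coming from $E_i$ take the form
\[
 \widehat G_i(q) \int_{E_i} W(s) e\big( -(k_1 - Mq_1)s \big) \, ds.
\]
Among the remaining values of $q$, only $q^*$ satisfies $0 \le k_1 - Mq_1 < M$. Hence, by properties $(iii)$ and $(iv)$ of the switch,
\[
 M^{d/2} |\widehat\Phi(k)| \le \sqrt{\alpha_1} \, |\widehat G_1(q^*)| + \sqrt{\alpha_2} \, |\widehat G_2(q^*)| + \delta A.
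\]
Multiply by $\sqrt{N^d \vol X}$, and recall that $\alpha_i \vol X = \vol X_i$. By Definition~\ref{def:model}$(c)$ and~\eqref{eq:delta}, the result is at most
\[
 \id[q^*/N \in X_1^\eta] + \id[q^*/N \in X_2^\eta] + 3\eta.
\]
The claim follows, since $X_1^\eta$ and $X_2^\eta$ are disjoint, and $|k/(MN) - q^*/N| \le \eta$ by~\eqref{eq:align}.
\end{proof}

Now define
\[
 G(t) := \sum_{k \in \Z^d} \varphi\Big( \frac{k}{MN} \Big) \widehat\Phi(k) e(k \cdot t).
\]
This is a trigonometric polynomial with real coefficients, and it satisfies Definition~\ref{def:model}$(b)$ at scale $MN$ by our choice of $\varphi$. Condition~$(c)$ follows from Claim~2, since $0 \le \varphi \le 1$. Finally, Claim~1 and Lemma~\ref{lem:multiplier} give $|G - \Phi| \le \eps/2$, because $\varphi = 1$ on $\conv X$. Hence $\big| |G| - 1 \big| \le 4\eta + \eps/2 \le \eps$, and $G$ is an $\eps$-model of $X$.
\end{proof}

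\section{Rounding to signs}\label{sec:round}

We will use Spencer's theorem~\cite{S85} in the following form (see also~\cite{LM} and~\cite[Section~3]{O2}).

\begin{theorem}\label{thm:spencer}
Let $1 \le r \le R$. For every matrix $B \in [-1,1]^{R \times r}$ there is an $x \in \{-1,1\}^r$ such that $\|Bx\|_\infty = O\big( \sqrt{r \log(2R/r)} \big)$.
\end{theorem}

Discrepancy was used to round a polynomial uniformly on the circle in~\cite{BBMST}. The next lemma, in which the error shrinks with the distance from a sign vector, is proved for $d = 1$ in~\cite[Section~3]{O2}. The same argument works in any dimension.

\begin{lemma}\label{lem:round}
Let $\Lambda$ be a subset of a translate of $\{0,\dots,L-1\}^d$, and let $0 < \mu \le 1$. If $b \in [-1,1]^\Lambda$ satisfies $\sum_k (1 - |b_k|) \le \mu L^d$, then there are signs $\eps_k$ such that
\[
 \sup_{t \in \T^d} \bigg| \sum_{k \in \Lambda} (\eps_k - b_k) e(k \cdot t) \bigg| = O\Big( 1 + \sqrt{\mu \log(2/\mu)} \, L^{d/2} \Big).
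\]
\end{lemma}

\begin{proof}
We may assume that $\Lambda \subseteq \{0,\dots,L-1\}^d$. By Bernstein's inequality, the supremum is at most twice the maximum over the grid $(7dL)^{-1}\Z^d$. Write $b_k = \zeta_k (1 - 2p_k)$, with $\zeta_k \in \{-1,1\}$ and $0 \le p_k \le 1/2$. Let $B$ be the matrix whose $R = 2(7dL)^d$ rows are the real and imaginary parts of $(\zeta_k e(k \cdot t))_{k \in \Lambda}$, for $t$ in the grid. It suffices to find $p' \in \{0,1\}^\Lambda$ for which $\|B(p' - p)\|_\infty$ satisfies the claimed bound, since we can then take $\eps_k = \zeta_k(1 - 2p_k')$.

First round each $p_k$ down to a multiple of $2^{-J}$, where $2^J \ge L^d$. This changes $Bp$ by at most $1$ in each coordinate. Then, for $j = J,\dots,1$ in turn, consider the $r$ coordinates of $p$ that are odd multiples of $2^{-j}$. If $r \ge 1$, apply Theorem~\ref{thm:spencer} to these columns, negate $x$ if necessary so that its sum is at most zero, and add $2^{-j}x$ to these coordinates. All coordinates stay in $[0,1]$ and become multiples of $2^{-j+1}$, and their sum stays at most $\mu L^d$.

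In particular $r \le \min\{2^j \mu L^d, L^d\}$ at step $j$, and so $r\log(2R/r) = O(2^j \mu L^d \log(2/\mu))$. Step $j$ therefore changes $Bp$ by $O(2^{-j/2} \sqrt{\mu\log(2/\mu)} \, L^{d/2})$ in each coordinate, and the lemma follows by summing over $j$.
\end{proof}

We can now prove our two main theorems. In both proofs, $X$ will be a finite union of disjoint rational cubes. Such a set is realisable, by Lemma~\ref{lem:refine} and Theorem~\ref{thm:join}. By refining a single model, we see that for each $\eta > 0$ and all sufficiently large $n$,
\begin{equation}\label{eq:allscales}
 X \text{ has an } \eta\text{-model at some scale } N = n + O_{X,\eta}(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps > 0$ be small, and let implicit constants depend on $K$. Choose $X$ in the interior of $K$ with $\vol X \ge (1 - \eps)\vol K$. Since $K$ is convex, there is an $\eta \in (0,\eps]$ such that $(\conv X)^{2\eta} \subseteq K$. Let $G$ be given by~\eqref{eq:allscales}. If $n$ is large, then $\spec G \subseteq \Lambda = \Lambda_n(K)$ and $|\Lambda| = (1 + O(\eps)) N^d \vol X$. The numbers
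\[
 b_k := \frac{\sqrt{N^d \vol X}}{1 + \eps} \, \widehat G(k) \qquad (k \in \Lambda)
\]
lie in $[-1,1]$, and
\[
 \bigg| \sum_{k \in \Lambda} b_k e(k \cdot t) \bigg| = \big( 1 + O(\eps) \big) \sqrt{|\Lambda|}
\]
for every $t \in \T^d$. By Parseval's identity,
\[
 \sum_{k \in \Lambda} (1 - |b_k|) \le \sum_{k \in \Lambda} (1 - b_k^2) = O(\eps) |\Lambda|.
\]
Applying Lemma~\ref{lem:round} with $L$ of order $n$ and $\mu$ of order $\eps$, we obtain a Littlewood polynomial $P$ on $\Lambda$ with
\[
 |P(t)| = \Big( 1 + O\big( \sqrt{\eps \log(1/\eps)} \big) \Big) \sqrt{|\Lambda|}
\]
for every $t \in \T^d$. Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The lower bound follows from Parseval's identity. For the upper bound, let $\eps > 0$ be small, and let implicit constants depend on $\Omega$. Choose $X$ in the interior of $\Omega$ with $\vol X \ge (1 - \eps)\vol\Omega$, and choose $\rho > 0$ with $X^{3\rho} \subseteq \Omega$. Let $\varphi \colon \R^d \to [0,1]$ be smooth, equal to $1$ on $X^\rho$, and supported in $X^{2\rho}$. Let $G$ be given by~\eqref{eq:allscales}, and set
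\[
 G^*(t) := \sum_{k \in \Z^d} \varphi(k/N) \widehat G(k) e(k \cdot t).
\]
If $\eta \le \min\{\eps,\rho\}$ is small enough, then Lemma~\ref{lem:local} (with $Y = \conv X$) and Lemma~\ref{lem:multiplier} give $\|G^*\|_\infty \le 1 + 2\eps$.

For large $n$ we have $\spec G^* \subseteq \Lambda = \Lambda_n(\Omega)$. The polynomials $G$ and $G^*$ differ in $O(N^d)$ coefficients, and each of these coefficients of $G$ is $O(\eta N^{-d/2})$, by Definition~\ref{def:model}$(c)$. Hence $\|G^*\|_2 \ge 1 - O(\eps)$. Now define $b_k$ as in the previous proof, with $G^*$ in place of $G$. Once again $|b_k| \le 1$ and $\sum_k (1 - |b_k|) = O(\eps)|\Lambda|$, so Lemma~\ref{lem:round} gives a Littlewood polynomial $P$ on $\Lambda$ with
\[
 \|P\|_\infty \le \Big( 1 + O\big( \sqrt{\eps\log(1/\eps)} \big) \Big) \sqrt{|\Lambda|},
\]
which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBMST} P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe and M.~Tiba,
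Flat Littlewood polynomials exist,
\emph{Ann. of Math.}, \textbf{192} (2020), 977--1004.

\bibitem{BB} E.~Bombieri and J.~Bourgain,
On Kahane's ultraflat polynomials,
\emph{J.~Eur.~Math.~Soc.}, \textbf{11} (2009), 627--703.

\bibitem{Er01} T.~Erd\'elyi,
The phase problem of ultraflat unimodular polynomials: the resolution of the conjecture of Saffari,
\emph{Math.~Ann.}, \textbf{321} (2001), 905--924.

\bibitem{E57} P.~Erd\H{o}s,
Some unsolved problems,
\emph{Michigan Math.~J.}, \textbf{4} (1957), 291--300.

\bibitem{FJP} F.~Fiedler, J.~Jedwab and M.G.~Parker,
A multi-dimensional approach to the construction and enumeration of Golay complementary sequences,
\emph{J.~Combin.~Theory Ser.~A}, \textbf{115} (2008), 753--776.

\bibitem{Ka80} J.-P.~Kahane,
Sur les polyn\^omes \`a coefficients unimodulaires,
\emph{Bull.~London Math.~Soc.}, \textbf{12} (1980), 321--342.

\bibitem{L66} J.E.~Littlewood,
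On polynomials $\sum^n \pm z^m$, $\sum^n e^{\alpha_m i} z^m$, $z = e^{\theta i}$,
\emph{J.~London Math.~Soc.}, \textbf{41} (1966), 367--376.

\bibitem{LM} S.~Lovett and R.~Meka,
Constructive discrepancy minimization by walking on the edges,
\emph{SIAM J.~Comput.}, \textbf{44} (2015), 1573--1582.

\bibitem{M99} S.~M\"uller,
Variational models for microstructure and phase transitions,
In: Calculus of Variations and Geometric Evolution Problems, Lecture Notes in Math.~1713, pp.~85--210, Springer, Berlin, 1999.

\bibitem{O1} OpenAI,
Nearly minimal maxima and positive minima of Littlewood polynomials,
preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{O2} OpenAI,
Ultraflat real Littlewood polynomials,
preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{R59} W.~Rudin,
Some theorems on Fourier coefficients,
\emph{Proc.~Amer.~Math.~Soc.}, \textbf{10} (1959), 855--859.

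\bibitem{Sch} K.-U.~Schmidt,
The merit factor of binary arrays derived from the quadratic character,
\emph{Adv.~Math.~Commun.}, \textbf{5} (2011), 589--607.

\bibitem{S85} J.~Spencer,
Six standard deviations suffice,
\emph{Trans.~Amer.~Math.~Soc.}, \textbf{289} (1985), 679--706.

\end{thebibliography}

\end{document}
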